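# The Price of an Open Floor

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies Baron and Ferejohn's open-rule bargaining game in large legislatures, with no restriction on the motions and amendments that members may offer. For every discount factor δ and all sufficiently large n, there is a stationary equilibrium that obeys their conventions: strategies are anonymous, and indifferent members support amendments. In every such equilibrium, only a fraction of order 1/√n of the surplus survives. The asymptotic outcome is the same in all of them if and only if δ ≤ 1/√2. Both conventions matter. If indifferent members oppose amendments, agreement can be immediate. Without anonymity, the largest limiting probability of immediate agreement is one half.

## 1 Introduction

Every legislature must decide how freely its bills can be amended. A closed rule produces quick decisions but favors whoever writes the bill. An open rule checks that advantage, at the risk that each bill is displaced before it comes to a vote. Choosing between them requires knowing how large this risk is.

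The standard framework is that of Baron and Ferejohn (1989), in which n legislators divide a dollar by majority rule. Its closed-rule version is well understood: stationary agreement is immediate, and stationary payoffs are unique (Eraslan, 2002). For the open rule, Baron and Ferejohn proposed a solution in which each motion is adopted with probability at least one half, so that the cost of delay stays moderate.

The open-rule analysis has remained incomplete. Primo (2007) showed that the proposed solution depends on how amenders randomize over partners. Britz and Gersbach (2026) identify further gaps and study a class of stationary equilibria in which delays are longer and allocations less equal than originally predicted. Two questions remain. Does the unrestricted game have a stationary equilibrium, with optimal play specified after *every* motion? And what do *all* such equilibria predict? The motion on the floor is a continuous state variable that members choose exactly, so existence theorems that rely on noisy transitions (Duggan and Kalandrakis, 2012) do not apply.

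I answer both questions for large legislatures. I maintain two conventions of the original analysis: strategies are anonymous, and an indifferent member votes for the latest proposal. Informally:

> **Main Result.** *Every sufficiently large legislature has a stationary equilibrium under the open rule. In every such equilibrium, the expected delay is at least of order √n, and the expected discounted surplus is of exact order 1/√n.*

Theorems 1 and 2 make this precise. In particular, no choice of off-path behavior that respects these conventions can sustain Baron and Ferejohn's proposed outcome in a large legislature.

The logic begins with imitation. Any member can displace a motion by exchanging places with its sponsor, since everyone else is indifferent. A member who is to end debate must therefore be paid about what sponsorship is worth. If sponsorship is worth a, a sponsor can afford on the order of 1/a such members. Her motion is then adopted with probability of order 1/(an). This probability determines a in turn, which gives a ≈ 1/√n.

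Existence is harder. A motion that is generous to a large majority is expensive to amend. That makes members willing to end debate cheaply, which can make the motion a profitable deviation. The construction selects a continuation in which few members end debate. A deviator must then pay the first of them the full price, and I show that her savings on the later ones never cover her costs.

The conventions are substantive. Under the closed rule, a proposer can break a tie by offering slightly more. Under the open rule, a sweetened motion can have a very different continuation. If ties go against amendments, there are efficient equilibria giving the proposer any positive share below her limiting closed-rule share (Theorem 3). If only anonymity is dropped, the first motion can be adopted with probability one half, but asymptotically no more (Theorem 4).

The closest work is Britz and Gersbach (2026). They give swap amendments a central role, and they distinguish members paid to end debate from members paid only for their votes. I use both ideas, and the finding that delay can be severe is theirs. The contributions here are existence in the unrestricted game and conclusions that cover every equilibrium satisfying the stated conventions.

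Other ingredients also have precedents. Ali, Bernheim, Bloedel, and Console Battilana (2023) analyze amendments through the proposer's favorite majority-approved continuation. They also observe that sweetening need not neutralize tie-breaking when proposals can be reconsidered. Play that reaches a small set of allocations in two steps appears in Kalandrakis (2004). Anesi and Seidmann (2015) protect allocations by having indifferent members oppose change. The cost of recruiting agents one at a time is familiar from Segal (2003) and Winter (2004).

Section 2 gives an example and Section 3 the model. Section 4 contains the main results, and Section 5 examines the conventions. Section 6 concludes. Omitted proofs are in the Appendix.

## 2 An Example

Let there be 101 members, with discount factor δ = 1/2. After a motion is made, a random member either amends it or *seconds* it, which brings it to a final vote.

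Consider first a rough calculation that ignores the final vote and a sponsor's payoff after she is displaced. If sponsorship is worth a, a seconder costs δa. A sponsor who buys k seconders expects (k/100)(1 − kδa). Maximizing over k and equating the result to a gives a ≈ 0.07 and k ≈ 14. About three quarters of the surplus is lost. Section 4 establishes when this calculation is asymptotically correct.

Now let indifferent members vote *against* amendments. Call a motion standard if it gives its sponsor 1/4 and every other member 3/400. Let first proposers make standard motions, and let everyone second them. At any other motion x, a member seconds if x would pass and gives him more than 1/8. Otherwise he offers his own standard motion.

At most seven members second x, so member j values it at no more than (7x_j + 1/2)/100. This reaches 3/400 for at most 28 members. Hence standard motions defeat nonstandard ones. Replacing one standard motion by another benefits only the amender, so that fails too. No deviation is profitable, and agreement is immediate.

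## 3 Model

**Legislature.** There are n = 2m + 1 members. Write M = n − 1. The feasible allocations are X = {x ∈ ℝⁿ₊ : Σ_j x_j ≤ 1}. If x is adopted in session t = 0, 1, …, member j receives δᵗx_j, where δ ∈ (0,1). Perpetual disagreement pays zero.

**Open Rule.** A *motion* (x,i) consists of an allocation and a sponsor. If a session begins with an empty floor, as the first one does, a uniformly drawn member makes a motion. With (x,i) on the floor, a member l ≠ i is recognized uniformly at random. He has two choices.

- He can *second* the motion ("move the previous question"). If a majority votes for x, it is adopted. Otherwise the next session begins with an empty floor.
- He can *amend* it by proposing any y ∈ X. If a majority supports the amendment, the next session begins with (y,l) on the floor. Otherwise it begins with (x,i).

**Solution Concept.** An *equilibrium* is a subgame perfect equilibrium in Borel stationary strategies, possibly mixed, in which members vote as if pivotal. Stationarity means that behavior depends only on the motion on the floor and the question being decided.

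Let V(x,i) be the payoff vector just before a member is recognized to respond to (x,i). Let w be the payoff vector at an empty floor, and call S = Σ_j w_j the *surplus*. In a final vote, member j compares x_j with δw_j. In an amendment vote, he compares V_j(y,l) with V_j(x,i).

A recognized member l therefore obtains:

- x_l by seconding a motion that passes, or δw_l by seconding one that fails;
- δV_l(y,l) by offering an amendment that carries;
- δV_l(x,i) by offering an amendment that fails, which I call *stalling*.

By the one-shot deviation principle, a stationary profile with such voting is an equilibrium exactly when recognized members choose optimally among these options and first proposers maximize their own values.

**Definition 1.** A *BF equilibrium* is an equilibrium in which (a) the strategy profile is invariant under relabeling the members, and (b) indifferent members vote for amendments and for final passage.

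Throughout, δ is fixed. Asymptotic notation refers to n → ∞ and is uniform over motions, members, and equilibria.

## 4 The Cost of Open Amendment

### 4.1 Existence

**Theorem 1.** *For every δ ∈ (0,1) and all sufficiently large odd n, there is a BF equilibrium. It can be chosen so that no member stalls, on or off the equilibrium path.*

On the path, a sponsor pays about √(n/δ) members to second her motion and completes her majority with cheap allies. Everyone else amends. Off the path, an amender offers the same kind of motion, with the cheapest transfers to allies that secure a majority. The next amendment removes those transfers. The main work is to show that no other amendment does better.

### 4.2 Delay in Every Equilibrium

In a BF equilibrium, let a = max_x V_i(x,i) be the first proposer's value. Call a motion *best* if it gives its sponsor value a.

**Lemma 1.** *In a BF equilibrium with n ≥ 5, a member recognized at a best motion can obtain δa.*

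*Proof.* Let him propose the same allocation with his share and the sponsor's exchanged. By anonymity, this motion gives him value a and leaves the other n − 2 ≥ m + 1 members indifferent. It therefore carries. ∎

Let p_t be the probability of adoption in session t, conditional on the motion then on the floor. Set p_t = 0 if that session is not reached.

**Theorem 2.** *Fix δ ∈ (0,1).*

*(a) There is a constant C such that, for all large n and in every BF equilibrium, a and S lie between 1/(C√n) and C/√n, and p_t ≤ C/√n almost surely for every t.*

*(b) The following holds along every sequence of BF equilibria with n → ∞ if and only if δ ≤ 1/√2:*

$$\sqrt n\,a\to\frac1{2\sqrt\delta},\qquad \sqrt n\,S\to\frac1{(1-\delta)\sqrt\delta},$$

*and, in probability, √n·p_t → 1/√δ for each t and the first proposer's share in her own motion tends to 1/2.*

*(c) For every δ, these limits hold along every sequence of BF equilibria in which nobody ever stalls.*

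The threshold has a simple source. A sponsor would like to spend half the dollar on seconders. They might stall in the hope of receiving nearly the whole dollar two sessions later. That prospect is worth at most δ², so it is irrelevant when δ² ≤ 1/2. For larger δ it can change the constants, though not the rate.

## 5 Ties and Anonymity

### 5.1 The Role of Tie-Breaking

Under the closed rule, the proposer's share tends to 1 − δ/2. Reversing the tie-breaking convention lets the open rule deliver any smaller positive share without delay.

**Theorem 3.** *Fix α ∈ (0, 1 − δ/2). For all large n, there is an anonymous equilibrium in which indifferent members oppose amendments, the first motion is adopted with certainty, S = 1, and the proposer receives α.*

### 5.2 The Role of Anonymity

Without anonymity, imitation can fail. However, of any two motions, at least one can displace the other. This forces some delay.

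**Theorem 4.** *Suppose ties are broken as in Definition 1(b), but anonymity is not required.*

*(a) In every equilibrium, adoption occurs in the first session with probability at most 1/2 + O(1/√n).*

*(b) Fix α ∈ (0, (1−δ)/(2−δ)). For all large n, there is an equilibrium in which each motion on the path is adopted with probability exactly 1/2, the surplus is 1/(2−δ), and the first proposer's value is α.*

## 6 Conclusion

Under Baron and Ferejohn's conventions, the open rule has stationary equilibria in large legislatures, and all of them dissipate almost the entire surplus. Relaxing either convention permits much better outcomes. Comparisons of open and closed rules therefore depend on whether legislators support amendments that merely change who benefits from sponsorship.

Two questions are not settled here: existence for every small legislature, and the exact range of the asymptotic constants when δ > 1/√2 and members stall.

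## A Appendix

In anonymous profiles, w denotes the common value S/n. Throughout, n is sufficiently large.

### A.1 Proof of Theorem 1

I first prescribe play at a family of standard motions, then at all other motions, and finally check deviations.

#### Step 1: Standard motions

Set

$$k=\lfloor\sqrt{M/\delta}\rfloor,\quad p=\frac kM,\quad S=\frac p{1-\delta(1-p)},\quad w=\frac Sn,\quad b=\delta^2 .$$

Let a ∈ [p/4, 3p/4] be a number to be determined, and put u = a/M. Thus a has order n^{−1/2}, while u and w have order n^{−3/2}.

A *template* gives δa to each of k *seconders*, δw to each of m − k *allies*, nothing to m *outsiders*, and the rest to its sponsor. First proposers choose a template uniformly at random. At a template, the seconders second. Any other recognized member l offers a new template, formed as follows:

- the old sponsor and k − 1 uniformly chosen allies other than l become seconders;
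- the k old seconders fill, uniformly at random, the places vacated by l and those allies;
- all other roles are unchanged.

Adoption has probability p in each session, so the surplus is S. If sponsorship is worth a, the values v₁, v₂, v₃ of a seconder, an ally, and an outsider solve

$$\begin{aligned}
v_1&=p\delta a+\delta\left[\left(1-p-\tfrac1{2k}\right)v_2+\tfrac1{2k}v_3\right],\\
v_2&=p\delta w+\delta u+\delta\left[\xi v_1+\left(1-p-\tfrac1M-\xi\right)v_2\right],\\
v_3&=\delta u+\delta\left(1-p-\tfrac1M\right)v_3 .
\end{aligned}\tag{1}$$

Here ξ = (k−1)/M + (k−1)/(2(m−k)) = (2 + o(1))p is an ally's probability of becoming a seconder. The system is a contraction. Its solution is continuous in a and is O(1/n).

The sponsor's value equals a if

$$a=f(k)+\delta(1-p)v_1,\qquad f(j):=\frac jM\bigl(1-j\delta a-(m-j)\delta w\bigr).\tag{2}$$

Since δMp² = 1 + O(n^{−1/2}), the right side of (2) is p − a + O(1/n). The intermediate value theorem gives a solution a = p/2 + O(1/n). Fix it. Substitution in (1) gives

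$$4\delta Ma^2\to1,\qquad v_1\sim\frac1{2M},\qquad pv_1\sim u,\qquad v_2\sim\frac{3\delta u}{1-\delta},\qquad v_3\sim\frac{\delta u}{1-\delta}.\tag{3}$$

The quadratic f has leading coefficient −(δ + o(1))u and peaks at (1 − mδw)/(2δ(a − w)) = k + O(1). Hence f(j) + 3u(j−k)⁺ ≤ f(k) + O(u) for all j ≥ 0. By (2),

$$f(j)+3u(j-k)^+\le a-\frac{\delta+o(1)}{2M}.\tag{4}$$

A *standard motion* is obtained from a template by transferring e_j/p from the sponsor to each ally j, where

$$0\le e_j\le3u,\qquad \sum_j e_j\le(1-b/4)a .$$

An ally's share remains strictly between 0 and δa, so the motion identifies every member's role. The sponsor retains at least b/8 − o(1) > δw, so the motion passes a final vote.

Prescribe the same play at a standard motion as at its template. Ally j's value is then v₂ + e_j, the sponsor's is a − Σe_j, and the other values are unchanged. The prescribed amendments carry: the amender and the k − 1 promoted allies gain, and at least m − 1 other outsiders are indifferent.

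For a vector z, let P_l(z) be the sum of the m − k smallest numbers (z_j − v₂)⁺ with j ≠ l. A successful standard amendment by l needs m other supporters, of whom at most k are seconders. Since v₃ < v₂,

$$\text{a standard amendment by } l \text{ that carries against values } z \text{ gives him value at most } a-P_l(z).\tag{5}$$

#### Step 2: Potential seconders of a nonstandard motion

For small η > 0, define

$$g(c)=\max\left\{0,\;c-2b,\;\frac{c-2\delta+\eta}{1-\delta}\right\},\qquad H=2+2\eta,\qquad \vartheta=\frac1{H^2}\int_0^Hg .$$

At η = 0, the convex function g vanishes on [0,2b] and satisfies g(2) = 2, so ϑ ≤ (1−b)/2. By continuity, we can fix η ∈ (0,b/4) such that

$$g(H)\le2+b/2,\qquad \frac{\vartheta}{1-\vartheta}\le1-b .$$

The ratio g(c)/c is nondecreasing. Put Γ = g(H)/H, so that Γ ≤ 1 + b/4.

Fix a nonstandard motion (x,i). Order the shares of the members other than i as x_(1) ≥ … ≥ x_(M). For 0 ≤ j ≤ M, define

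$$H_j=\frac{j\,x_{(m+1)}}a,\qquad \sigma_j=\frac j{Ma}\sum_{r>m}x_{(r)}\le\frac{H_j}2,\qquad L_j=a-u\sum_{r>m}g\!\left(\frac{j\,x_{(r)}}a\right).$$

The numbers L_j are nonincreasing. They will bound an amender's value from below when at most j members second.

If x would fail a final vote, set κ = 0. Otherwise let κ be the least j ≥ 0 such that j = M or x_(j+1) < δL_j.

**Lemma 2.** *We have κ = O(√n), H_κ ≤ H, and L_κ ≥ a(1 − Γσ_κ) ≥ ab/4. Moreover,*

$$\frac\kappa M\Bigl(x_i+\sum_{r=\kappa+1}^m x_{(r)}\Bigr)\le a\bigl(1-b\sigma_\kappa+o(1)\bigr).\tag{6}$$

*Proof.* The case κ = 0 is immediate. Put G_j = H_j/2 + bσ_j. Then G_j = jG₁, and G₁ = O(n^{−1/2}) because x_(m+1) ≤ 1/m.

Suppose 1 ≤ j ≤ κ and G_j ≤ 1 + η. Then H_j ≤ H and σ_j ≤ (1+η)/(1+b) < 1. Monotonicity of g(c)/c gives

$$L_h\ge a\left(1-\sigma_j\,\frac{g(hH/j)}H\right)\qquad(0\le h\le j).$$

In particular,

$$L_j\ge a(1-\Gamma\sigma_j)\ge a\left(1-\frac{1+b/4}{1+b}\right)\ge \frac{ab}4 .$$

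By the definition of κ, x_(h+1) ≥ δL_h for every h < j. Therefore j ≤ 4/(δab) = O(√n). Since g is nondecreasing, comparing the sum over h with the integral defining ϑ shows that the j largest shares total at least δja(1 − ϑσ_j).

Multiplying the budget constraint by j/M gives

$$\begin{aligned}
\frac jM\Bigl(x_i+\sum_{r=j+1}^m x_{(r)}\Bigr)+a\sigma_j
&\le\frac jM\bigl(1-\delta ja(1-\vartheta\sigma_j)\bigr)\\
&\le\frac1{4\delta Ma(1-\vartheta\sigma_j)}\\
&\le a\bigl(1+(1-b)\sigma_j+o(1)\bigr).
\end{aligned}$$

This is (6) with j in place of κ. The left side of that inequality is at least (1 − o(1))aH_j/2. Hence G_j ≤ 1 + o(1), and G_{j+1} = G_j + G₁ ≤ 1 + η. Induction from j = 1 to j = κ proves the lemma. ∎

Let K consist of the κ members other than i with the largest shares. This set is unambiguous, since x_(κ) ≥ δL_κ > x_(κ+1) when κ > 0.

#### Step 3: Play at a nonstandard motion

For every member j, put c_j = κx_j/a, so that uc_j = κx_j/M. Consider the box

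$$Q=\{z:\ 0\le z_j\le v_2+u\,g(c_j)\text{ for all }j\}.$$

For z ∈ Q, write d_j = (z_j − v₂)⁺. A *cheapest set for l* is a set J of m − k members other than l that minimizes Σ_{j∈J} d_j. The m lowest-paid members other than i each have d_j ≤ ug(H), and their d_j total at most a − L_κ. Thus, for every l and every cheapest set J for l,

$$d_j\le(2+b/2)u\quad(j\in J),\qquad P_l(z)\le a-L_\kappa .\tag{7}$$

Let R = {j : x_j ≤ n^{−3/4}}, which omits at most n^{3/4} members. A *permitted amendment* by l takes a cheapest set J as allies, sets e_j = d_j, and draws its k seconders uniformly from R ∖ (J ∪ {l}). By (7) and Lemma 2, it is standard. It gives l value a − P_l(z). By (3), every member outside J ∪ {l} has expected value at most v₃ + (2 + o(1))u.

Given z, permit the following behavior. A member outside K uses any lottery over permitted amendments. A member l ∈ K seconds if x_l > δ(a − P_l(z)), uses such a lottery if the reverse inequality holds, and may mix at equality.

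Let z′ be the resulting value vector, assuming that amendments carry. Let π_j be the probability that j is made an ally in this session. Then

$$z'_j\le uc_j+\delta u+\delta\bigl[\pi_j(v_2+d_j)+(1-\pi_j)\bigl(v_3+(2+o(1))u\bigr)\bigr].$$

By (3), this becomes

$$\frac{z'_j-v_2}u\le c_j+\pi_j\,\delta\left(\frac{d_j}u-2\right)-(1-\pi_j)\frac{2b}{1-\delta}+o(1).\tag{8}$$

Since d_j/u ≤ g(c_j), the definition of g shows that the right side is at most g(c_j) at π_j = 0 and at π_j = 1. The same bound holds in between, so z′ ∈ Q.

Restrict attention to vectors z and behavior that are invariant under all permutations fixing (x,i). Invariant permitted behavior exists, by averaging over those permutations. The correspondence z ↦ {z′} has nonempty convex values and a closed graph. Kakutani's theorem yields a fixed point z. Prescribe the associated behavior at (x,i).

These choices can be made measurably. For fixed n, the conditions on x, z, and the mixing probabilities are semialgebraic. Every semialgebraic correspondence with nonempty values has a semialgebraic selection (van den Dries, 1998, Chapter 6). Select one on motions with sponsor 1 and ordered remaining shares, and extend it by relabeling. The resulting profile is Borel and anonymous.

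By (7), d_j = O(u) whenever π_j > 0. At the fixed point, therefore,

$$z_j\le\frac\kappa M x_j+O(u)\qquad\text{for every }j.\tag{9}$$

The prescribed amendments do carry. Each ally receives max{v₂,z_j}. Each new seconder belongs to R, so z_j = O(n^{−5/4}) < v₁. If l amends, then either κ = 0 or x_l ≤ δa, so z_l = O(1/n) < ab/4 and he supports his own amendment. These are m + 1 votes. Hence V(x,i) = z.

#### Step 4: Nonstandard amendments do no better

**Lemma 3.** *Let (x,i) be nonstandard, with value vector z. Then z_i ≤ a. If (x,i) carries against a nonstandard motion with value vector z̃, then z_i ≤ a − P_i(z̃).*

*Proof.* It suffices to show that every set W of m members other than i satisfies

$$z_i+3u(\kappa-k)^++\sum_{j\in W\setminus K}d_j\le a.\tag{10}$$

The first assertion follows at once. For the second, choose W among the supporters of (x,i), so that z̃_j ≤ z_j on W. By (7) applied to z̃, capping each number (z̃_j − v₂)⁺ at 3u does not change P_i(z̃). Delete k members from W, taking members of K first. The remaining m − k members show that

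$$P_i(\tilde z)\le3u(\kappa-k)^++\sum_{j\in W\setminus K}d_j .$$

I now prove (10).

*Case 1: H_κ ≤ b.* Then L_h = a for every h ≤ κ. By (7), d_j = 0 whenever π_j > 0. So (8) gives d_j ≤ u(c_j − b)⁺ for all j. Since κδw/M = o(u),

$$d_j\le\frac\kappa M(x_j-\delta w)^+ .$$

If κ > 0, then x passes. Each member of K holds at least δa, and at least m − κ further members other than i hold at least δw. With (9), this gives

$$z_i+\sum_{j\in W\setminus K}d_j\le f(\kappa)+O(u).$$

The same bound holds when κ = 0. Since u = o(1/n), inequality (4) implies (10).

*Case 2: H_κ > b.* For D ∈ [0, 2 + b/2], we have δ(D − 2) + b ≤ (3b/4)D, as one checks at the endpoints. Thus (7) and (8) imply

$$d_j\le u(c_j-b)^++\frac{3b}4\pi_jd_j+o(u).$$

The sum Σ_j π_jd_j is the expected total of the amender's transfers e_j. It is at most a − L_κ ≤ Γσ_κa, and (3b/4)Γ ≤ b.

The sum of (c_j − b)⁺ over W ∖ K is at most its sum over ranks κ + 1, …, κ + m. Members of rank at most m have c_j > b. The remaining κ members contribute at most κH = o(n). Consequently,

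$$\sum_{j\in W\setminus K}d_j\le\frac\kappa M\sum_{r=\kappa+1}^m x_{(r)}-\frac{ab}2+b\sigma_\kappa a+o(a).$$

Add (9) for j = i and apply (6). Since uκ = o(a), the left side of (10) is at most a(1 − b/2 + o(1)) < a. ∎

#### Step 5: Verification

No motion gives its sponsor more than a, so first proposals are optimal.

At a standard motion, every recognized member obtains δa from the prescribed action. Seconding, stalling, and successful amendments each yield at most δa.

At a nonstandard motion, (5) and Lemma 3 show that permitted amendments are optimal among those that carry. They yield δ(a − P_l(z)) ≥ δL_κ ≥ δab/4. Members of K choose optimally between this and seconding. A member outside K obtains less by seconding: either x_l < δL_κ, or x fails and he obtains δw.

Finally, (9) bounds the payoff from stalling by max{x_l, δab/4} when x passes, and by O(u) when it fails. No deviation is profitable. ∎

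### A.2 Proof of Theorem 2: Bounds and Limits

Fix a BF equilibrium.

**Lemma 4.** *Let 1 ≤ k ≤ δn/2 be an integer, and put Y = 1 − (m+1−k)δw, so that Y > 1/2. Then*

$$a\ge\frac kM\bigl(Y-\max\{k\delta a,\ \delta^2Y\}\bigr).$$

*If nobody ever stalls and a ≥ w, then a ≥ (k/M)(Y − kδa).*

*Proof.* Fix a set K of k members other than the proposer. Any adopted motion gives at least δw to m + 1 − k members outside K. Hence K's total continuation value never exceeds Y.

Take c > max{δa, δ²Y/k} with kc < Y. If there is no such c, the claim is trivial. Let the proposer give c to each member of K, give δw to m + 1 − k others, and keep Y − kc. The motion passes, because c > δ/n ≥ δw.

By anonymity, members of K have a common value v at this motion. It satisfies v ≤ max{c, δY/k}, so δv < c. Seconding thus beats both stalling and every successful amendment. The proposer obtains at least (k/M)(Y − kc). Let c decrease to its lower bound.

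If nobody stalls and a ≥ w, the same argument needs only c > δa. ∎

**Part (a).** Apply Lemma 4 with k = ⌊√n⌋. Either kδa > δ²Y, in which case a > δ/(2√n), or a ≥ k(1−δ²)/(2M). So a is at least a constant multiple of n^{−1/2}. In particular, a > w.

By Lemma 1, a member seconds a best motion only if it passes and gives him at least δa. Any successful amendment he uses is also best. Since the first motion is best, all motions on the path are best almost surely. Thus

$$p_t\le\frac1{\delta aM},\qquad a\le S\le\frac1{(1-\delta)\delta aM}.$$

This proves (a).

**Part (c) and sufficiency in (b).** Apply Lemma 4 with k = ⌈1/(2δa)⌉. By (a), Y → 1 and kδa → 1/2. Also kδa ≥ 1/2, which is at least δ²Y when δ² ≤ 1/2. Under either hypothesis,

$$4\delta Ma^2\ge1-o(1).\tag{11}$$

For the reverse bound, let T = ⌈log n⌉. Let Z_t consist of the first proposer and the members recognized before session t. Let Π be the total discounted payoff of the members of Z_T.

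The first proposer expects a. For t < T, session t is reached and a member outside Z_t is recognized with probability 1 − o(1). Conditional on this event, he expects at least δ^{t+1}a by Lemma 1. Therefore

$$\mathbb E\,\Pi\ge(1-o(1))\frac a{1-\delta}.$$

Let xᵗ be the allocation on the floor in session t, and let y_t be the total share it gives Z_t. Set both to zero if the session is not reached. The seconder's own share contributes at most 1/M in expectation per session. Sessions from T onward contribute o(a). Hence

$$\mathbb E\,\Pi\le\sum_{t<T}\delta^t\,\mathbb E[p_ty_t]+o(a).$$

Put λ_t = 2δaMp_t ∈ [0,2]. For t < T, at least Mp_t − T members outside Z_t hold at least δa each. So

$$y_t+\lambda_t/2-o(1)\le\sum_jx^t_j\le1,\tag{12}$$

and consequently 2λ_ty_t ≤ 1 − (1 − λ_t)² + o(1). Combining the bounds on 𝔼Π gives

$$4\delta Ma^2(1-o(1))\le(1-\delta)\sum_{t<T}\delta^t\,\mathbb E[2\lambda_ty_t]\le1+o(1).$$

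Together with (11), this yields 4δMa² → 1. It also forces 2λ_ty_t → 1 in probability for each t. Thus λ_t → 1 and y_t → 1/2. By (12), Σ_j xᵗ_j → 1.

These are the stated limits for a, for p_t, and for the first proposer's share y₀. The limit for S follows by dominated convergence in S = Σ_t δᵗ 𝔼[p_t Σ_j xᵗ_j]. ∎

### A.3 Proof of Theorem 2: Necessity in (b)

Let δ > 1/√2. I construct BF equilibria with a different limit for √n·a.

Define θ(q) = δ²q/(1 − δ + δq). Because θ(1) > 1/2, we can fix a small ε > 0 such that

$$\frac{1/2+\varepsilon}{\theta(1-\varepsilon)}+\varepsilon<1.\tag{13}$$

Fix F > 1 close to 1, as specified below. Put

$$a=(4\delta MF)^{-1/2},\quad u=a/M,\quad k=\lfloor1/(2\delta a)\rfloor,\quad p=k/M,\quad \beta=\varepsilon/n .$$

Define S and w from p as in A.1. Assign each motion to the first of the following four classes that contains it.

**Templates.** These are as in A.1, with the same play, except that allies receive y instead of δw. First proposers choose templates uniformly.

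Equations (1) hold with py in place of pδw, and now p ∼ 2Fa. As y runs from 0 to 1/M, the sponsor's value moves continuously from (F + o(1))a to o(a). Choose y to make it a. Then py ∼ 2(F−1)u, so δw < y < δa. Moreover,

$$pv_1\sim Fu,\qquad v_3\sim\frac{\delta u}{1-\delta},\qquad v_2-v_3\sim Bu,\qquad B:=\frac{2(F-1)+2\delta F}{1-\delta}>2F .$$

The prescribed amendments carry as before.

**Settlements.** These give the sponsor exactly β and everyone at least β. They pass, and everyone seconds them.

**Provocations.** For a motion (x,i) that passes, let K = {l ≠ i : x_l > δa}. For one that fails, let K = ∅. Write κ = |K|. The motion is a provocation if κx_i/M ≥ a/F, or equivalently 4(κδa)x_i ≥ F^{−2}.

Let r be the total share outside K ∪ {i}. Since x_i + κδa + r ≤ 1, a provocation has (1−r)² ≥ F^{−2} and 4x_i(1−x_i) ≥ F^{−2}. Choose F close enough to 1 that these imply r ≤ δε²/2 and x_i ≥ 1/2 − ε. Then D = {j ≠ i : x_j > δβ} has at most κ + εn/2 ≤ εM members.

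Put θ = θ(1 − |D|/M). Let x̂_j = x_j/θ for j ∈ D, and x̂_j = β otherwise. By (13), x̂ is feasible. Members of D stall by offering a uniformly chosen template. Every other recognized member l offers the settlement (x̂,l). The resulting value vector is (θ/δ)x̂, so these settlements carry unanimously.

**Other motions.** Members of K second. Put c_j = κx_j/a, fix B′ ∈ (2F,B), and let π_j = (1 − c_j/B′)⁺ for j ∉ K. We have

$$\sum_{j\notin K}c_j\le\frac\kappa a(1-\kappa\delta a)\le FM .$$

So the π_j with j ∉ K ∪ {l} sum to at least M − κ − FM/B′ > m. Scale them down to sum to m. The scaled vector is a convex combination of indicator vectors of m-member sets.

A recognized member l ∉ K draws a set from such a lottery. He offers a template with that set as seconders and allies, assigning the two roles uniformly. The lotteries can be chosen anonymously and measurably as in A.1.

Since δ(B + 2F) = B − 2(F−1), every j with π_j > 0 satisfies

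$$\frac{V_j(x,i)-v_3}u\le(1-\pi_j)B'+\pi_j\bigl(B-2(F-1)\bigr)+o(1).$$

The right side is below B by a fixed margin, so V_j(x,i) < v₂. Inequality (9) also holds here. It shows that the amender supports his own amendment, which therefore carries. It also gives V_i(x,i) ≤ a/F + O(u) < a.

**Verification.** No motion gives its sponsor more than a. At templates and at motions of the fourth class, every recognized member obtains at least δa and at least his payoff from seconding. Stalling yields no more, as in A.1.

At settlements and provocations, everyone's value is at least a fixed multiple of 1/n. The other two classes have total value O(n^{−1/2}). Amendments from those classes therefore attract O(√n) votes and fail. An amendment to a settlement or provocation yields its author at most δβ.

It follows that seconding a settlement is optimal. At a provocation, a member outside D obtains δβ, which is at least his payoff from seconding or stalling. A member j ∈ D obtains θx̂_j = x_j > δβ by stalling, the same as by seconding.

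This is a BF equilibrium, and √n·a → 1/(2√(δF)) ≠ 1/(2√δ). ∎

### A.4 Proofs of Theorems 3 and 4

Both constructions use the following lemma. Its standard motions are unrelated to those of A.1.

**Lemma 5.** *Fix α, ε > 0. Suppose play is prescribed at a finite set of standard motions and leads only to adoption or to other standard motions. Suppose also that:*

*(i) each standard motion gives its sponsor value α and has total value S;*

*(ii) each member has a lottery over standard motions he sponsors, and the expected value vectors of these n lotteries sum to (S,…,S);*

*(iii) each standard motion gives value at least (δS + ε)/M to at least (1/2 + ε)n members.*

*Let first proposers use their lotteries. At a nonstandard motion (x,i), let l second if x passes and x_l > δα, and otherwise amend using his lottery. Then, for large n, a majority strictly prefers any standard motion to any nonstandard one, and both first proposals and play at nonstandard motions are optimal.*

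*Proof.* By (ii), w_j = S/n. Fewer than 1/(δα) members second a nonstandard motion. If the prescribed amendments carry, then

$$V_j(x,i)\le\frac1M\left(\frac{x_j}{\delta\alpha}+\delta S\right).$$

This reaches (δS + ε)/M for at most 1/(δαε) members. By (iii), a majority strictly prefers any standard motion, so the amendments do carry.

All values at nonstandard motions are O(1/n), so α is the largest value of sponsorship. Stalling at a nonstandard motion, or seconding one that fails, yields less than δα. The prescribed choices are therefore optimal. ∎

**Proof of Theorem 3.** Choose φ ∈ (1/2,1) with 1 − α > δφ. A standard motion gives its sponsor α and divides the rest equally among ⌈φM⌉ other members. These shares exceed δ/n, so the motion passes. Everyone seconds it. With uniform lotteries, Lemma 5 applies with S = 1.

At a standard motion, nonstandard amendments fail. A standard amendment strictly benefits at most the amender and the M − ⌈φM⌉ unpaid members. They are a minority, so it fails too. Seconding is therefore optimal. ∎

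**Proof of Theorem 4(a).** Let a_i = max_x V_i(x,i) and k = ⌊√n⌋. I first show that all but O(√n) members have a_i ≥ c₀/√n, for a constant c₀ > 0.

Let U be the set of members j with max{a_j,w_j} ≤ 1/(4k). Fewer than 4k members have w_j > 1/(4k), so the claim holds if |U| ≤ k. Otherwise take any i ∈ U and any set K ⊆ U ∖ {i} of size k.

Let W be a set of m + 1 − k members outside K with the least total w_j. Put Y = 1 − δΣ_{j∈W} w_j. Since W contains at most half the members outside K, we have Y ≥ 1/2. No adopted motion gives K more than Y.

Let i offer c = (1+δ)Y/(2k) to each member of K and δw_j to each j ∈ W. She takes the remaining (1−δ)Y/2. Since c > 1/(4k), the motion passes. A member l ∈ K seconds it for sure unless δV_l ≥ c at this motion. There are at most δY/c = 2δk/(1+δ) such exceptions. Hence

$$a_i\ge\frac kM\cdot\frac{(1-\delta)^2}{4(1+\delta)},$$

which proves the claim.

Now draw a motion (xⁱ,i) independently from each member's opening lottery. Say that j *defeats* i if j's motion would carry against i's. Because n is odd and ties favor amendments, in every pair at least one member defeats the other. On average, therefore, a motion is defeated by at least M/2 members.

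A member j who defeats i can obtain δa_j. If xⁱ passes, he seconds it only if xⁱ_j ≥ δa_j. By the claim, at most O(√n) members satisfy this inequality. Averaging over i and over the draws proves (a). ∎

**Proof of Theorem 4(b).** Identify the members with the residues modulo n. In i's motion, member i + s has *position* s.

Put S = 1/(2−δ) and β = (S−α)/M. The assumption on α gives Mβ > δS. Set ρ(0) = α. Choose ρ(1) < … < ρ(M) with sum S − α, each equal to (1 + o(1))β. Member i's standard motion gives position s the share

$$x(s)=2\left[\rho(s)-\frac\delta M\sum_{d=m+1}^{M}\rho(s-d)\right],$$

with positions taken modulo n. These shares sum to (2−δ)S = 1. Also,

$$x(0)\to2\alpha,\qquad x(s)\sim(2-\delta)\beta\ \ (1\le s\le m),\qquad x(s)\sim(2-\delta)\beta-\frac{2\delta\alpha}M\ \ (s>m).$$

The last expression is positive because Mβ > δα/(1−δ). So the motion is feasible. It passes, because positions 0, …, m receive more than δS/n.

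Let positions 1, …, m second, and let every other recognized member offer his own standard motion. By the definition of x(s), the value of position s is ρ(s). Lemma 5 applies.

Suppose the member in position d offers his standard motion. Each member moves from position s to s − d. Positions 1, …, d strictly gain, and all others strictly lose. The amendment therefore carries exactly when d ≥ m + 1.

A member in such a position obtains δα, which is optimal. A member in position s ≤ m has no successful amendment, and x(s) > δρ(s), so seconding is optimal. Each motion on the path is thus adopted with probability m/M = 1/2. ∎
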